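\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\Sf}{S_{\mathrm{free}}}
\newcommand{\Si}{S_{\mathrm{int}}}
\newcommand{\Ber}{\operatorname{Ber}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Transfer Theorem\\ for Quantum $L_\infty$ Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doubek, Jurčo and Pulmann proved that homological perturbation of a quantum $L_\infty$ algebra computes the Batalin--Vilkovisky effective action, and that this action is homotopic to the original one. We give a short, self-contained proof. A single identity sums the perturbation series of both the free and the interacting theory. Differentiating with respect to the weight grading then shows that the effective action has no poles in $\hbar$. The proof uses neither graphs nor the perturbation lemma itself.
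\end{abstract}

\section{Introduction}
A quantum $L_\infty$ algebra on an odd symplectic vector space $V$ is a formal function $S=\Sf+\Si$ solving the quantum master equation. Its quadratic part $\Sf$ defines a differential on $V$, with cohomology $H$. There are two ways to move the remaining structure to $H$. A formal Gaussian integral gives an effective action $W$ and a normalized path integral $Z$. Homological perturbation starts from an inclusion $I$, a projection $P$, a homotopy $K$ and a perturbation $\delta$, and gives a new projection $P(1-\delta K)^{-1}$ and a new differential.

The main result of Doubek, Jurčo and Pulmann \cite[Theorems 2--4 and Section 4.3.1]{DJP} is that the two constructions agree, that $W$ is a quantum $L_\infty$ algebra on $H$, and that $W$ is homotopic to $\Si$.
\medskip

We prove this without examining any term of the perturbation series. The map $Z$ is a chain map with $ZI=1$ and $ZK=0$, and this gives
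\[ Z(1-\delta K)=P \]
in one line. The free theory is the special case $\Si=0$. The absence of negative powers of $\hbar$ in $W$ is usually obtained by counting loops in connected graphs. Here it follows from the identity above: if $N$ is the weight operator, the chain rule gives
\[ (N-2)W=P(1-\delta K)^{-1}(N-2)\Si\,, \]
and nothing on the right divides by $\hbar$.
\medskip

Several ingredients are known. The conjugation formula of Lemma~\ref{LEMconj} is due to Costello \cite{Costello}. The three properties of $Z$ occur in \cite{DJP}, and for the free theory such properties are used to characterize the integral in \cite{JPZ1}. Our contribution is the direct route from these properties to the series, and the weight identity which replaces the graph expansion.

\subsection{Organization of the paper}
Sections~\ref{SECBV} and~\ref{SECmin} introduce the objects needed to state the result. Section~\ref{SECtransfer} proves the transfer theorem, constructs the homotopy and deduces the morphism to the minimal model. Section~\ref{SECrelated} compares the argument with earlier proofs.

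\subsection{Notation and conventions}
We keep the conventions of \cite{DJP}. The ground field is $\mathbb R$ or $\mathbb C$, and $V$ is $\mathbb Z$-graded and finite-dimensional in each degree. Duals are graded duals and symmetric powers are algebraic. Differentials have degree $1$, commutators are graded and derivatives act from the left. Repeated indices are summed.

\section{Batalin--Vilkovisky algebras and the master equation}\label{SECBV}
Let $\omega$ be a symplectic form of degree $-1$ on $V$.

\begin{definition}
An element of $\hbar^g\operatorname{Sym}^n V^*$, with $g\in\mathbb Z$, has \textbf{genus} $g$ and \textbf{weight} $2g+n$. The algebra $\A(V)$ consists of the series $\sum_{w\ge w_0}f_w$, where $w_0\in\mathbb Z$ and $f_w\in(\operatorname{Sym}V^*)[\hbar,\hbar^{-1}]$ has weight $w$. The subalgebra $\F(V)$ of \textbf{formal functions} consists of the series with no terms of negative genus. The \textbf{weight operator} is the derivation $N(\sum f_w)=\sum wf_w$.
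\end{definition}

A sum converges if it is finite in each weight. In particular, $A\mapsto e^{A/\hbar}$ is a bijection from elements of degree $0$ and weight $\ge3$ to elements of degree $0$ of the form $1+(\text{weight}\ge1)$.

In linear coordinates $\phi^i$, the BV Laplacian is $\Delta=\frac12(-1)^{|\phi^i|}\omega^{ij}\partial_{\phi^i}\partial_{\phi^j}$. It squares to zero and defines an odd Poisson bracket by
\begin{equation}\label{EQBV}
\Delta(fh)=(\Delta f)h+(-1)^{|f|}f\Delta h+(-1)^{|f|}\{f,h\}\,.
\end{equation}
It is a derivation of this bracket: $[\Delta,\{f,-\}]=\{\Delta f,-\}$. The operator $\hbar\Delta$ preserves weight, and the bracket lowers it by $2$.

\begin{definition}
A \textbf{quantum $L_\infty$ algebra} on $V$ is an element $S\in\F(V)$ of degree $0$ such that $\hbar\Delta S+\frac12\{S,S\}=0$ and $S=\Sf+\Si$, where $\Sf\in\operatorname{Sym}^2V^*$ and $\Si$ has weight $\ge3$.
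\end{definition}

Fix such an $S$ and put
\[ q=\{\Sf,-\}\,,\qquad D=q+\hbar\Delta\,,\qquad T=D+\{\Si,-\}\,. \]
The constant $\Delta\Sf$ has degree $1$ and so vanishes. Hence $[q,\Delta]=0$. Separating weight $2$ from the higher weights, the master equation becomes $\{\Sf,\Sf\}=0$ and $D\Si+\frac12\{\Si,\Si\}=0$. In particular, $\Sf$ is itself a quantum $L_\infty$ algebra.

\begin{lemma}\label{LEMtwist}
Let $A\in\A(V)$ have degree $0$ and weight $\ge3$. Then $DA+\frac12\{A,A\}=0$ if and only if $De^{A/\hbar}=0$. In that case $e^{-A/\hbar}\circ D\circ e^{A/\hbar}=D+\{A,-\}$.
\end{lemma}
\begin{proof}
By \eqref{EQBV}, $\Delta A^n=nA^{n-1}\Delta A+\binom n2A^{n-2}\{A,A\}$. Summing and using \eqref{EQBV} again,
\[ e^{-A/\hbar}D(e^{A/\hbar}f)=Df+\{A,f\}+\hbar^{-1}\bigl(DA+\tfrac12\{A,A\}\bigr)f\,.\qedhere \]
\end{proof}

\section{The data of the minimal model}\label{SECmin}
\subsection{Hodge decomposition}
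Write the Hessian of $\Sf$ as $(u,v)\mapsto(-1)^{|u|}\omega(u,Qv)$. Then $Q^2=0$ and $\ker Q=(\Im Q)^\perp$. Choose a graded complement $H$ of $\Im Q$ in $\ker Q$. It is symplectic, and $\Im Q$ is Lagrangian in $H^\perp$. Choosing a graded Lagrangian complement $C$ of $\Im Q$ in $H^\perp$ gives a \emph{Hodge decomposition} \cite{CL}
\[ V=H\oplus\Im Q\oplus C\,. \]
We fix any such decomposition, with coordinates $\alpha^i,\beta^i,\gamma^i$ on the three summands. Then
\[ \Delta=\Delta'+\Delta''\,,\qquad \Delta''=c^{ij}\partial_{\gamma^i}\partial_{\beta^j}\,, \]
where $c$ is an invertible constant matrix and $\Delta'$ is the Laplacian of $H$, with bracket $\{,\}'$.

The function $\Sf$ is a nondegenerate quadratic form in the $\gamma^i$ alone. So $q$ kills the $\alpha^i$ and $\gamma^i$, and maps the span of the $\beta^i$ isomorphically onto that of the $\gamma^i$. We choose the coordinates so that $q\beta^i=\gamma^i$, and consider the derivations
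\[ q=\gamma^i\partial_{\beta^i}\,,\qquad \kappa=-\beta^i\partial_{\gamma^i}\,,\qquad \#=\beta^i\partial_{\beta^i}+\gamma^i\partial_{\gamma^i}\,. \]
On generators one sees that $[q,\kappa]=-\#$, that $\kappa^2=0$, and that $\#$ commutes with $q$ and $\kappa$.

Let $I\colon\A(H)\to\A(V)$ be the inclusion, which we sometimes omit, and let $P\colon\A(V)\to\A(H)$ set $\beta=\gamma=0$. Put $K=\kappa/n$ on monomials with $\#=n>0$, and $K=0$ on those with $\#=0$. Then
\begin{equation}\label{EQretract}
qK+Kq=IP-1\,.
\end{equation}
These are the maps $I,P,K$ of \cite{DJP}.

\subsection{The perturbation series}
\begin{definition}
For the two perturbations $\delta_1=\hbar\Delta$ and $\delta_2=\hbar\Delta+\{\Si,-\}$ of $q$, the \textbf{perturbed projections} and \textbf{transferred differentials} are
\[ P_a=P\sum_{n\ge0}(\delta_aK)^n\,,\qquad E_a=P_a\,\delta_aI\,,\qquad a=1,2\,. \]
\end{definition}
These are the formulas of the homological perturbation lemma \cite{Crainic}. To see that they converge, note that $\delta_aK$ never lowers the weight $w$ and strictly raises $w+g$, while every monomial has $w+g\le 3w/2$. Thus $\sum_n(\delta_aK)^n$ is well defined on $\A(V)$ and inverts $1-\delta_aK$. None of $P,K,\delta_a$ lowers the genus, so
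\begin{equation}\label{EQnopoles}
P_a\bigl(\F(V)\bigr)\subset\F(H)\,.
\end{equation}

\section{Transfer}\label{SECtransfer}
\subsection{The effective action}
\begin{definition}\label{DEFW}
The \textbf{propagator} is the degree $0$ operator $\partial_P=[\Delta,\kappa]=-c^{ij}\partial_{\gamma^i}\partial_{\gamma^j}$. Put $U=\exp(\frac12\hbar\partial_P)$. The \textbf{Gaussian integral} $G$, the \textbf{effective action} $W\in\A(H)$ and the \textbf{normalized path integral} $Z$ are given by
\[ G=PU\,,\qquad e^{W/\hbar}=G(e^{\Si/\hbar})\,,\qquad Z(f)=e^{-W/\hbar}\,G(e^{\Si/\hbar}f)\,. \]
\end{definition}
The operator $\hbar\partial_P$ preserves weight and lowers polynomial degree. Hence $U$ is well defined, invertible and weight-preserving. Since $G(1)=1$, the element $W$ exists and has degree $0$ and weight $\ge3$.

\begin{remark}
Definition~\ref{DEFW} is the Feynman expansion in operator form:
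\[ e^{W/\hbar}=\sum_{m,v\ge0}\frac{\hbar^{m-v}}{2^m\,m!\,v!}\,P\,\partial_P^{\,m}(\Si^{\,v})\,. \]
The Leibniz rule gives one term for each way of attaching the ends of $m$ labelled edges $\partial_P$ to $v$ labelled vertices $\Si$, and $P$ restricts the remaining legs to $H$. The value of such a graph is multiplicative over its components, so $W/\hbar$ is the sum over the connected ones. We make no use of this description.
\end{remark}

\begin{lemma}\label{LEMconj}
We have $UD=(q+\hbar\Delta')U$, and hence $GD=\hbar\Delta'G$.
\end{lemma}
\begin{proof}
Since $[q,\Delta]=0$, the Jacobi identity gives
\begin{equation}\label{EQcomm}
[q,\partial_P]=-[\Delta,[q,\kappa]]=[\Delta,\#]=2\Delta''\,.
\end{equation}
The operators $\Delta'$ and $\Delta''$ commute with $\partial_P$, because all three have constant coefficients. So $qU=U(q+\hbar\Delta'')$ and $\Delta'U=U\Delta'$, which is the first claim. The second follows from $Pq=0$ and $P\Delta'=\Delta'P$.
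\end{proof}

\begin{theorem}\label{THMmain}
Put $T'=\hbar\Delta'+\{W,-\}'$.
\begin{enumerate}
\item The effective action solves the master equation $\hbar\Delta'W+\frac12\{W,W\}'=0$.
\item $P_2=Z$ and $E_2=T'$. In particular, $Z$ maps $\F(V)$ to $\F(H)$.
\item $P_1=G$ and $E_1=\hbar\Delta'$. In particular, $e^{W/\hbar}=P_1(e^{\Si/\hbar})$.
\item $W$ lies in $\F(H)$. It is therefore a quantum $L_\infty$ algebra on $H$ with zero differential.
\end{enumerate}
\end{theorem}
In \cite{DJP}, $W$ and $Z$ are defined with $P_1$ in place of $G$. By the third claim, the definitions agree.

\begin{proof}
1. By Lemmas~\ref{LEMconj} and~\ref{LEMtwist}, $\hbar\Delta'e^{W/\hbar}=GDe^{\Si/\hbar}=0$. This is the master equation, by Lemma~\ref{LEMtwist} applied to $H$ with zero free action.
\medskip

2. We have
\[ ZI=1\,,\qquad ZK=0\,,\qquad ZT=T'Z\,. \]
Indeed, $U$ differentiates only in $\gamma$. So $Z$ is $\A(H)$-linear and, like $P$, kills all multiples of the $\beta^i$. As $Z(1)=1$ and every term of $Kf$ contains some $\beta^i$, the first two identities follow. For the third, the two lemmas give the following equalities of operators:
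\[ ZT=e^{-W/\hbar}\,GD\,e^{\Si/\hbar}=e^{-W/\hbar}\,\hbar\Delta'G\,e^{\Si/\hbar}=T'Z\,. \]
Now $\delta_2=T-q$, so \eqref{EQretract} yields
\begin{equation}\label{EQkey}
Z(1-\delta_2K)=Z(IP-Kq-TK)=P-ZKq-T'ZK=P\,.
\end{equation}
Thus $Z=P_2$. Since $qI=0$, also $E_2=Z\delta_2I=ZTI=T'ZI=T'$.
\medskip

3. Apply the second claim to the action $\Sf$. For this action $\delta_2=\delta_1$, $W=0$ and $Z=G$.
\medskip

4. The derivation $N$ commutes with $G$, and $Ne^{A/\hbar}=\hbar^{-1}e^{A/\hbar}(N-2)A$ for $A=W$ or $\Si$. Applying $N$ to $e^{W/\hbar}=G(e^{\Si/\hbar})$ therefore gives
\begin{equation}\label{EQweight}
(N-2)W=Z\bigl((N-2)\Si\bigr)=P_2\bigl((N-2)\Si\bigr)\,.
\end{equation}
The right side lies in $\F(H)$ by \eqref{EQnopoles}. As $W$ has weight $\ge3$, the operator $N-2$ multiplies each of its terms by a nonzero number. Hence $W\in\F(H)$.
\end{proof}

\begin{remark}
Equation~\eqref{EQweight} computes all of $W$, including its constant term, with no exponential or logarithm. For example, take $H=0$, a single coordinate $\gamma=x$ of degree $0$, and $S=-x^2/2+\lambda x^3/6$. Then $c=-1$ and $\delta_2Kx^n=(n-1)\hbar x^{n-2}+\frac\lambda2x^{n+1}$ for $n\ge1$. This gives $P_2(x^3)=\frac52\lambda\hbar^2+\dots$, and so $W=\frac5{24}\lambda^2\hbar^2+\dots$. The number $\frac5{24}=\frac18+\frac1{12}$ is the familiar contribution of the two connected trivalent graphs with two vertices.
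\end{remark}

\subsection{Homotopies}
\begin{definition}
A \textbf{homotopy} from $A(0)$ to $A(1)$ is a pair $A(t),B(t)\in\A(V)$ of degrees $0$ and $-1$ and of weight $\ge3$, smooth in $t\in[0,1]$ in each weight, such that $(D+\dd_{\mathrm{dR}})e^{(A+B\dd t)/\hbar}=0$. In terms of $\rho_t=e^{A(t)/\hbar}$, this means
\begin{equation}\label{EQhomotopy}
D\rho_t=0\,,\qquad \dot\rho_t=-D\bigl(\rho_tB(t)/\hbar\bigr)\,.
\end{equation}
\end{definition}
This is the notion used in \cite{DJP}. Our homotopies will be polynomial in $t$ in each weight.

\begin{theorem}\label{THMhomotopy}
There is a homotopy from $I(W)$ to $\Si$.
\end{theorem}
\begin{proof}
Since $\Delta'$ anticommutes with $K$, \eqref{EQretract} gives $[q+\hbar\Delta',K]=IP-1$. Conjugate by $U$ and put $\tilde K=U^{-1}KU$. By Lemma~\ref{LEMconj} and $UI=I$,
\[ [D,\tilde K]=IG-1\,. \]
Hence $e^{W/\hbar}-e^{\Si/\hbar}=DF$, where $F=\tilde Ke^{\Si/\hbar}$ has degree $-1$ and weight $\ge1$. Both exponentials are $D$-closed, so \eqref{EQhomotopy} is solved by
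\[ \rho_t=(1-t)e^{W/\hbar}+te^{\Si/\hbar}\,,\qquad B(t)=\hbar\rho_t^{-1}F\,.\qedhere \]
\end{proof}

This completes the proof of the main result.

\begin{remark}
The homotopy is the one found in \cite{DJP}, where $K_1=K(1-\delta_1K)^{-1}$ appears in place of $\tilde K$. Indeed, $\tilde KI=0$, and $\tilde KK=0$ because $U$ commutes with $\kappa$. As in \eqref{EQkey}, we get $\tilde K(1-\delta_1K)=-\tilde KDK=(1-IG+D\tilde K)K=K$, so $\tilde K=K_1$.
\end{remark}

\subsection{Morphisms}
For completeness, we also derive the consequences drawn in \cite[Section 4.4]{DJP}, by the usual flow argument \cite[Chapter 5]{Costello}. A \emph{symplectic diffeomorphism} $\Phi$ is given by a continuous $\hbar$-linear automorphism $\Phi^*$ of $\A(V)$ which preserves the degree, the product and the bracket, and for which $\Phi^*-1$ raises weight. A \emph{quantum $L_\infty$ morphism} is a Poisson map whose pullback intertwines the operators $\hbar\Delta+\{S,-\}$ of its source and target. Let $p\colon V\to H$ be the projection, so that $p^*=I$.

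\begin{theorem}\label{THMmorphism}
There is a symplectic diffeomorphism $\Phi$ such that
\[ \Phi\colon(V,\Sf+W)\to(V,S)\qquad\text{and}\qquad p\circ\Phi^{-1}\colon(V,S)\to(H,W) \]
are quantum $L_\infty$ morphisms. Moreover, $\Phi^*(e^{S/\hbar}\dd^{\frac12}V)=e^{(\Sf+W)/\hbar}\dd^{\frac12}V$, that is,
\[ \Phi^*S+\tfrac\hbar2\log\Ber(\partial\Phi)=\Sf+W\,. \]
\end{theorem}
\begin{proof}
Take a homotopy from $W$ to $\Si$ and put
\[ S_t=\Sf+A(t)\,,\qquad T_t=\hbar\Delta+\{S_t,-\}\,,\qquad X_t=-\{B(t),-\}\,. \]
By Lemma~\ref{LEMtwist}, \eqref{EQhomotopy} gives $\dot S_t=-T_tB$. As $T_t$ is a derivation of the bracket, $\dot T_t=[T_t,X_t]$.

The operator $X_t$ raises weight, so $\partial_t\Phi_t^*=\Phi_t^*X_t$, $\Phi_0^*=1$ is solved by integrating weight by weight. The solution is a symplectic diffeomorphism, since $X_t$ is a degree $0$ derivation of the product and of the bracket. The operator $\Phi_t^*T_t(\Phi_t^*)^{-1}$ has zero derivative. So $\Phi=\Phi_1$ satisfies $\Phi^*T=T_0\Phi^*$ and is a morphism. The map $p$ is a morphism too, because $I$ preserves brackets and $T_0I=IT'$.

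Finally, $X_tS_t=\{S_t,B\}$, so $\partial_t(\Phi_t^*S_t)=-\hbar\,\Phi_t^*\Delta B$. Liouville's formula and the standard identity $\operatorname{div}\{f,-\}=2(-1)^{|f|}\Delta f$ \cite{Khudaverdian} give
\[ \partial_t\log\Ber(\partial\Phi_t)=\Phi_t^*\operatorname{div}X_t=2\,\Phi_t^*\Delta B\,. \]
Thus $\Phi_t^*S_t+\frac\hbar2\log\Ber(\partial\Phi_t)$ does not depend on $t$.
\end{proof}

As in \cite{DJP}, the linear interpolation in Theorem~\ref{THMhomotopy} passes through actions with negative powers of $\hbar$. The following refinement, which is not needed above, avoids them by using the flow of Polchinski \cite{Polchinski} and Costello \cite{Costello}.

\begin{lemma}\label{LEMpolefree}
The homotopy can be chosen with $A(t),B(t)\in\F(V)$. The resulting $\Phi^*$ is then an automorphism of $\F(V)$.
\end{lemma}
\begin{proof}
Put $U^s=\exp(\frac s2\hbar\partial_P)$ and $e^{R_s/\hbar}=U^se^{\Si/\hbar}$. Then $R_0=\Si$ and
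\[ \partial_sR_s=\tfrac\hbar2\partial_PR_s-\tfrac12c^{ij}(\partial_{\gamma^i}R_s)(\partial_{\gamma^j}R_s)\,. \]
Suppose $R_s$ has a nonzero component of negative genus. Take one of least weight $w$, and then of least genus $g$. Since $R_s$ has weight $\ge3$, the $(w,g)$ component of the right side involves only the $(w,g-1)$ component of $R_s$ and components of weight less than $w$. It therefore vanishes. So the chosen component is constant in $s$ and zero at $s=0$, a contradiction.

Let $t^\#$ be the substitution $(\beta,\gamma)\mapsto(t\beta,t\gamma)$ and put $A(t)=t^\#R_{1-t^2}\in\F(V)$. Then $A(0)=W$ and $A(1)=\Si$. Since $\kappa W=0$, the element $B(t)=\kappa A(t)/t\in\F(V)$ is polynomial in $t$ in each weight. We have $\Delta''t^\#=t^2\,t^\#\Delta''$, and likewise for $\partial_P$. Using \eqref{EQcomm}, we find for $\rho_t=t^\#U^{1-t^2}e^{\Si/\hbar}$ that
\begin{align*}
D\rho_t&=t^\#(q+\hbar\Delta'+t^2\hbar\Delta'')U^{1-t^2}e^{\Si/\hbar}=t^\#U^{1-t^2}De^{\Si/\hbar}=0\,,\\
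t\dot\rho_t&=(\#-\hbar\partial_P)\rho_t=-[D,\kappa]\rho_t=-tD\bigl(\rho_tB(t)/\hbar\bigr)\,.
\end{align*}
This is \eqref{EQhomotopy}. The last claim holds because $X_t$ now preserves $\F(V)$.
\end{proof}

\section{Related works}\label{SECrelated}
The passage from BV homological algebra to Wick's formula and Feynman diagrams is explained by Gwilliam \cite{Gwilliam} and by Gwilliam and Johnson-Freyd \cite{GJF}. Field-theoretic versions are treated by Masuda and Matsunaga \cite{MM} and by Wang and Yan \cite{WY}. For the earlier history, see \cite[Section 5]{DJP}. We discuss the proofs closest to ours.

\subsection{Doubek, Jurčo \& Pulmann}
The proof in \cite{DJP} first evaluates the series $P_1$ on monomials, tracking the normalizations of $K$. It then quotes Costello's connected-graph lemma to get $W\in\F(H)$. To prove $Z=P_2$, it derives the three properties of $Z$ from the series and the perturbation lemma for $\delta_1$, and applies $Z$ to the homotopy relation supplied by the perturbation lemma for $\delta_2$.

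We keep the idea of applying $Z$ to a homotopy relation, but use the unperturbed relation \eqref{EQretract}. This removes both uses of the perturbation lemma and turns the evaluation of $P_1$ into a special case. Equation~\eqref{EQweight} removes the graph lemma. The linear interpolation of exponentials is theirs.

Differentiating a free energy to obtain an expectation value is of course a standard device. A formula similar to \eqref{EQweight}, with the number of variables $\alpha$ in place of $N-2$, appears in \cite{DJP} as a remark after Theorem~4, where it is attributed to Pulmann's thesis. It does not determine the constant term of $W$, and it is derived there after $W\in\F(H)$ has been established.

\subsection{Braun \& Maunder}
The weight grading comes from \cite{BM}. That paper defines the formal integral explicitly, and proves that it gives a minimal model homotopic to the original algebra, using the homotopy theory of Maurer--Cartan elements. Here the homotopy is obtained by conjugating \eqref{EQretract}.

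\subsection{Jurčo, Pulmann \& Zika}
In \cite[Section 3.4.3]{JPZ1}, an axiomatically defined Gaussian integral is identified with $P_1$ by the uniqueness of the projection in a special deformation retract. The argument is credited there to Skácel. Equation~\eqref{EQkey} is a close relative of it. It does not need the perturbed retract to be constructed first, and it also covers the interacting theory. Homotopies coming from the renormalization group flow, like the one in Lemma~\ref{LEMpolefree}, are studied in \cite{JPZ2}.

\subsection{Cattaneo \& Mnev}
Cattaneo and Mnev \cite[Theorem 2 of the introduction]{CM} give two proofs of $P_2=Z$ and $E_2=T'$. The first matches the cable diagrams of the perturbation series with Feynman graphs. The second avoids diagrams. In our notation and signs, it expresses the perturbed retract through the semigroup generated by $[T,\kappa]$ and its limit at infinite time, and then uses a pairing for which this generator is self-adjoint. Their method also gives formulas for the perturbed inclusion and homotopy, which are outside the theorem considered here. For $P_2$ and $E_2$, Lemma~\ref{LEMconj} and Equation~\eqref{EQkey} replace the semigroup, the limit and the pairing.

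\begin{thebibliography}{99}
\bibitem{BM} C.~Braun and J.~Maunder, \emph{Minimal models of quantum homotopy Lie algebras via the BV-formalism}, J. Math. Phys. \textbf{59} (2018), arXiv:1703.00082.
\bibitem{CM} A.~S.~Cattaneo and P.~Mnev, \emph{BV pushforward as a quasi-isomorphism}, arXiv:2605.30558.
\bibitem{CL} J.~Chuang and A.~Lazarev, \emph{Abstract Hodge decomposition and minimal models for cyclic algebras}, Lett. Math. Phys. \textbf{89} (2009), 33--49.
\bibitem{Costello} K.~Costello, \emph{Renormalization and Effective Field Theory}, Math. Surveys Monogr. 170, AMS, 2011.
\bibitem{Crainic} M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.
\bibitem{DJP} M.~Doubek, B.~Jurčo and J.~Pulmann, \emph{Quantum $L_\infty$ algebras and the homological perturbation lemma}, Commun. Math. Phys. \textbf{367} (2019), 215--240, arXiv:1712.02696.
\bibitem{Gwilliam} O.~Gwilliam, \emph{Factorization algebras and free field theories}, PhD thesis, Northwestern University, 2012.
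\bibitem{GJF} O.~Gwilliam and T.~Johnson-Freyd, \emph{How to derive Feynman diagrams for finite-dimensional integrals directly from the BV formalism}, arXiv:1202.1554.
\bibitem{JPZ1} B.~Jurčo, J.~Pulmann and M.~Zika, \emph{Lagrangian relations and quantum $L_\infty$ algebras}, arXiv:2401.06110.
\bibitem{JPZ2} B.~Jurčo, J.~Pulmann and M.~Zika, \emph{Homotopies in Batalin--Vilkovisky formalism}, arXiv:2606.30965.
\bibitem{Khudaverdian} H.~M.~Khudaverdian, \emph{Semidensities on odd symplectic supermanifolds}, Commun. Math. Phys. \textbf{247} (2004), 353--390.
\bibitem{MM} T.~Masuda and H.~Matsunaga, \emph{Perturbative path-integral of string field and the $A_\infty$ structure of the BV master equation}, arXiv:2003.05021.
\bibitem{Polchinski} J.~Polchinski, \emph{Renormalization and effective Lagrangians}, Nucl. Phys. B \textbf{231} (1984), 269--295.
\bibitem{WY} M.~Wang and G.~Yan, \emph{Homotopy transfer for QFT on non-compact manifold with boundary: a case study}, arXiv:2203.09071.
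\end{thebibliography}

\end{document}
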